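\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rz}{\mathfrak{r}_{\mathbb{Z}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}

\begin{document}
\title[Galois orbits and central units]{Sharp bounds for Galois orbits and central units of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite simple groups whose Galois orbits on conjugacy classes have length at most $8$. For all simple groups of Lie type we bound the longest orbit from above and below, and both bounds are optimal up to constants. We list the simple groups $G$ for which the central unit group of $\mathbb{Z}G$ has rank $2$ or $3$, determine this rank asymptotically for all simple groups, and find the best exponent in the lower bound for it due to Bovdi, Breuer and Mar\'oti.
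\end{abstract}
\maketitle

\section{Introduction}

The central units of the integral group ring of a finite group $G$ form a finitely generated abelian group. Write $\rz(G)$ for its rank, $k(G)$ for the number of conjugacy classes of $G$, and $k_{\mathbb R}(G)$ for the number of real classes.

The simple groups with $\rz(G)=0$ are listed in \cite[Theorem 5.1]{BCJM}. Bovdi, Breuer and Mar\'oti \cite{BBM} found those with $\rz(G)=1$. More is known for alternating groups. Aleev, Kargapolov and Sokolov \cite{AKS} computed many ranks and proposed an experimental formula for their growth, and Aleev \cite{Al} found all $n$ with $\rz(A_n)\le10$. The alternating groups in our first theorem come from his list. Ranks of individual simple groups were already computed from character tables in \cite{AlD}.

\begin{theorem}\label{rank}
Let $G$ be a finite simple group.
\begin{enumerate}
\item[(i)] $\rz(G)=2$ if and only if $G$ is one of $C_7$, $A_{20}$, $\SL(5,2)$, $\Omega^-(10,2)$, $\mathrm{He}$.
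\item[(ii)] $\rz(G)=3$ if and only if $G$ is one of $A_{14}$, $A_{15}$, $A_{29}$, $\PSL(2,13)$, ${}^2F_4(2)'$, $\mathrm{Suz}$, $\mathrm{Fi}_{23}$, $\mathrm{B}$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 1.2]{BBM}, there is an unspecified $c>0$ such that $k(G)^c<\rz(G)$ for all simple groups with $\rz(G)>1$. We find the best exponent and the exact growth of the rank.

\begin{theorem}\label{growth}
Let $G$ be a finite simple group.
\begin{enumerate}
\item[(i)] If $\rz(G)>1$, then $\rz(G)\ge k(G)^{\log2/\log324}$, with equality only for $G=A_{20}$.
\item[(ii)] As $|G|\to\infty$ through non-alternating groups, $\rz(G)\sim\frac12\big(k(G)+k_{\mathbb R}(G)\big)$.
\item[(iii)] As $n\to\infty$,
\[
\rz(A_n)\sim\frac{e^{\pi\sqrt{n/6}}}{4\cdot24^{1/4}\,n^{3/4}}
\sim\Big(\frac{\pi}{4\sqrt3}\cdot\frac{k(A_n)}{\log k(A_n)}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

Outside the alternating groups the rank therefore lies between $(\frac12-o(1))k(G)$ and $k(G)$. The two ends are approached by $C_p$ and by $\SL(2,2^a)$.

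The rank is governed by the Galois group $\cG=(\mathbb Z/|G|\mathbb Z)^\times$, which permutes the classes of $G$ through the power maps. Let $f(G)$ be the length of a longest orbit. The simple groups with $f(G)\le4$ are classified in \cite[Theorem 1.3]{BBM}, after work of Feit and Seitz \cite{FS} on $f(G)=1$ and of Alavi and Daneshkhah \cite{AD} on $f(G)\le2$. Theorem \ref{rank} rests on the following continuation.

\begin{theorem}\label{list}
Let $G$ be a finite simple group.
\begin{enumerate}
\item[(i)] $f(G)=5$ if and only if $G$ is one of $\PSL(2,23)$, $\PSp(4,7)$, $\PSp(8,3)$, $\Omega(9,3)$, $G_2(5)$, $\mathrm{Ly}$.
\item[(ii)] $f(G)=6$ if and only if $G$ is $\PSL(2,q)$ with $q\in\{25,27,41,43\}$ or one of $C_7$, $\PSL(3,7)$, $\SL(5,2)$, $\SL(6,2)$, $\PSU(3,8)$, $\SU(7,2)$, $\PSp(6,5)$, $\Omega(7,5)$, $\PO^+(8,5)$, $\Omega^+(10,2)$, ${}^2G_2(27)$, $F_4(3)$.
\item[(iii)] $f(G)=7$ if and only if $G=G_2(7)$.
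\item[(iv)] $f(G)=8$ if and only if $G$ is one of $\SL(2,16)$, $\PSU(5,4)$, $\PSU(9,2)$, $\Sp(6,4)$, $\Omega^-(12,2)$, $E_6(2)$.
\end{enumerate}
\end{theorem}

Since $f(C_p)=p-1$ and $f(A_n)=2$ for $n\ge5$, only groups of Lie type remain. We do not obtain a closed formula for $f(G)$ for these, but we locate it over the whole range.

\begin{theorem}\label{order}
There are absolute constants $c,C>0$ such that every finite simple group $G$ of Lie type, with ambient algebraic group of rank $r$, satisfies
\[
c\,\frac{k(G)}{r\log\log k(G)}\le f(G)\le C\,\frac{k(G)}{r}.
\]
Each bound is attained, up to a constant factor, by infinitely many groups.
\end{theorem}

Our lower bounds for $f(G)$ use large cyclic tori with small normalizers, a method taken from \cite{BBM} and \cite{BPS}. The additional ingredients are upper bounds for the orbit of an arbitrary element and a count of the classes in short orbits. We rely on the classification of finite simple groups and on published tables, but need no new machine computation.

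Section 2 gives general estimates, Section 3 collects the data we quote, and Section 4 reduces Theorem \ref{list} to a finite list. Classical groups occupy Section 5. Section 6 treats the exceptional groups and proves Theorems \ref{rank}, \ref{list} and \ref{order}. Alternating groups follow in Section 7, and Theorem \ref{growth} is proved in Section 8.

\section{Background}

Implied constants are absolute. For $g\in G$, the $\cG$-orbit of the class of $g$ has length
\[
f(g)=\varphi(|g|)/|N_G(\langle g\rangle):C_G(g)|.
\]
This number does not increase on passing to a power of $g$, an overgroup or a quotient. If $n_{\mathbb Q}(G)$ is the number of orbits, then the classical rank formula \cite[Proposition 2.1]{BBM} reads
\begin{equation}\label{formula}
\rz(G)=\tfrac12\big(k(G)+k_{\mathbb R}(G)\big)-n_{\mathbb Q}(G).
\end{equation}
So an orbit of length $l$ contributes $l-1$ to the rank if its classes are real, and $l/2-1$ otherwise. We use the standard estimate $\varphi(m)\gg m/\log\log(3m)$, and also
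\begin{equation}\label{phi}
\varphi(m)\ge\tfrac25m^{7/8}.
\end{equation}
The latter holds because $(1-1/\ell)\ell^{1/8}>1$ for primes $\ell\ge7$, and $\frac4{15}30^{1/8}>\frac25$.

We count the Tits group as sporadic. A simple group of Lie type is $G=\bG^F/Z(\bG^F)$, where $\bG$ is simply connected of rank $r$ in characteristic $p$, with Weyl group $W$. Let $q$ be the usual field parameter and put $d=|Z(\bG^F)|$. Bars denote images in $G$. We regard $\PSL(2,q)$ as symplectic. We write $\PSL^\epsilon$ for $\PSL$ if $\epsilon=1$ and for $\PSU$ if $\epsilon=-1$, and use $E_6^\epsilon$ similarly. Recall that all semisimple elements are real if $-1\in W$.

Put $N=q^r$, except that $N=q^{r/2}$ for Suzuki and Ree groups. By Fulman and Guralnick \cite[Theorem 1.1 and Corollaries 1.2, 3.7, 3.11]{FG},
\begin{equation}\label{k}
N/d\le k(G)\ll N/d\qquad\text{and}\qquad k(G)\le15.2\,N.
\end{equation}

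\begin{lemma}\label{tori}
For each entry $(m,h)$ of Table \ref{T1}, the group $G$ has a semisimple element $g$ of order $m$ with $f(g)\ge\varphi(m)/h$.
\end{lemma}

\begin{table}[ht]
\caption{Cyclic tori}\label{T1}
$\begin{array}{l|l|l}
G&m&h\\ \hline
\PSL^\epsilon(n,q),\ n\ge3&(q^n-\epsilon^n)/(d(q-\epsilon))&n\\
&(q^{n-1}-\epsilon^{n-1})/d&n-1\\
\PSp(2r,q),\ \Omega(2r+1,q)&(q^r\pm1)/d&2r\\
\PO^-(2r,q),\ r\ge4&(q^r+1)/d&r\\
\PO^+(2r,q),\ r\ge4&(q^r-1)/d&r\gcd(2,r)\\
{}^2B_2(q),\ {}^2G_2(q)&q-1&2\\
G_2(q)&q^2\pm q+1&6\\
{}^3D_4(q)&q^4-q^2+1&4\\
{}^2F_4(q)&q^2+q+1+(q+1)\sqrt{2q}&12\\
F_4(q)&q^4-q^2+1&12\\
E_6^\epsilon(q)&(q^6+\epsilon q^3+1)/d&9\\
E_7(q)&(q^7-1)/d&14\\
E_8(q)&q^8+q^7-q^5-q^4-q^3+q+1&30
\end{array}$
\end{table}

\begin{proof}
For exceptional groups these are standard cyclic maximal tori containing regular elements, and $h$ is the index of the torus in its normalizer; see \cite{BPS,Ca72,Ca85}.

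For a classical group, the corresponding torus $\langle x\rangle$ of the quasisimple matrix group is cyclic and contains the center. It therefore suffices to show that at most $h$ generators $x^j$ are conjugate to $x$. Take an eigenvalue $\alpha$ of order $|x|$. Then $\alpha^j$ must be an eigenvalue of the same order. This leaves at most $n$ and $n-1$ choices for $j$ in the first two rows, and at most $2r$ in the next three.

For $\Omega^-(2r,q)$, and for $\Omega^+(2r,q)$ with $r$ odd, the $2r$ eigenvalues are distinct by Zsigmondy's theorem. The maps $\alpha\mapsto\alpha^q$ and $\alpha\mapsto\alpha^{-1}$, respectively, permute them with an odd number of sign changes. They are thus not induced by $W(D_r)$, and the bound is halved.
\end{proof}

For upper bounds, put $\Delta=\{\epsilon q\}$ for linear and unitary groups, $\Delta=\{q\}$ for $E_6(q)$, and $\Delta=\{q,-1\}$ for symplectic and orthogonal groups, $G_2(q)$ and $F_4(q)$. For $m$ prime to $p$ let
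\[
\psi(m)=|(\mathbb Z/m\mathbb Z)^\times:\langle\Delta\rangle|.
\]
If $m'$ divides $m$, then $\psi(m')\le\psi(m)$. Factor $\cG=\cG_{p'}\times\cG_p$ according to the $p'$-part and the $p$-part of the modulus, and view $\Delta$ inside $\cG_{p'}$. The notation $g=su$ always means the Jordan decomposition. Thus $\cG_{p'}$ moves only $s$, and $\cG_p$ moves only $u$.

\begin{lemma}\label{geom}
Let $G$ be untwisted of type $B_r$, $C_r$, $D_4$, $G_2$, $F_4$ or $E_6$. Let $g=su\in\bG^F$, and let $a$ be the number of $F$-classes of $A=C_{\bG}(g)/C_{\bG}(g)^\circ$. Then
\[
f(\bar g)\le a\,\psi(|\bar s|)\le k(A)\,\psi(|\bar s|).
\]
In particular $f(\bar s)\le\psi(|\bar s|)$.
\end{lemma}

\begin{proof}
In $\bG$, conjugate $g$ to $tv$, with $t$ in a split maximal torus and $v$ unipotent in the connected reductive group $\bC=C_{\bG}(t)$. We use three known facts about unipotent classes of connected reductive groups; see \cite{LS,Lu}. Each class is fixed by the power maps prime to $p$. Each is fixed by split Frobenius maps. In types $A_n$, $D_{2n+1}$ and $E_6$, each is fixed by the graph automorphism.

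The first fact gives $g\sim tv^j$ for $p\nmid j$. The map $F$ restricts to a split Frobenius map of $\bC$, so $g=F(g)\sim t^qv$. If $-1\in W$, a representative of $-1$ normalizes each simple factor of $\bC$, and can act as an outer automorphism only in the three types above. Hence $g\sim t^{-1}v$ in that case.

So $\langle\Delta\rangle\times\cG_p$ stabilizes $g^{\bG}\cap\bG^F$, and the image of this set in $G$ has at most $\psi(|\bar s|)$ translates under $\cG$. By the Lang--Steinberg theorem the set consists of $a\le k(A)$ classes. Finally, $A=1$ if $u=1$.
\end{proof}

\section{Known computational results}

The simple groups with $f(G)\le4$ are $C_2$, $C_3$, $C_5$, the alternating groups, the sporadic groups other than $\mathrm{Ly}$, and the groups in the middle column of Table \ref{T2} \cite[Theorem 1.3]{BBM}. From \cite[Proposition 3.1 and its proof]{BBM} we also take
\begin{equation}\label{quoted}
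f(\Omega^-(12,2))=8,\qquad \rz(\Omega^+(12,2))=17.
\end{equation}

\begin{table}[ht]
\caption{Candidates of Lie type, given by $q$ or $(n,q)$}\label{T2}
\small
\begin{tabular}{l|p{5.8cm}|p{4.8cm}}
$G$&$f(G)\le4$&other solutions of \eqref{test}\\ \hline
$\PSL(2,q)$&4, 5, 7, 8, 9, 11, 13, 17, 19, 29, 31&16, 23, 25, 27, 41, 43\\
$\PSL(n,q)$&(3,2), (3,3), (3,4), (4,2), (4,3)&(3,7), (5,2), (6,2)\\
$\PSU(n,q)$&(3,3), (3,4), (3,5), (4,2), (4,3), (5,2), (6,2)&(3,8), (5,4), (7,2), (9,2)\\
$\PSp(n,q)$&(4,3), (4,4), (4,5), (6,2), (6,3), (8,2), (10,2), (12,2)&(4,7), (6,4), (6,5), (8,3)\\
$\Omega(n,q)$, $nq$ odd&(7,3)&(7,5), (9,3)\\
$\PO^-(n,q)$&(8,2), (10,2)&(12,2)\\
$\PO^+(n,q)$&(8,2), (8,3), (12,2)&(8,5), (10,2), (12,3), (16,2)\\
exceptional&${}^2B_2(8)$, $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$, $F_4(2)$, ${}^2E_6(2)$&${}^2G_2(27)$, $G_2(5)$, $G_2(7)$, $F_4(3)$, $E_6(2)$
\end{tabular}
\end{table}

Aleev \cite{Al} proved that $\rz(A_n)\ge11$ for $n\ge39$ and tabulated the smaller degrees. The rank is $2$ only for $n=20$, and $3$ only for $n=14,15,29$.

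\begin{proposition}\label{atlas}
\begin{enumerate}
\item[(i)] $f(\mathrm{Ly})=5$ and $f(\Omega^+(10,2))=f({}^2G_2(27))=6$.
\item[(ii)] Let $G$ be sporadic, or one of $\PSL(3,7)$, $\PSU(3,8)$, $\SL(5,2)$, $\Omega^+(10,2)$, or a group in the middle column of Table \ref{T2} other than $\Sp(10,2)$, $\Sp(12,2)$, $\Omega^+(12,2)$. Then $\rz(G)\in\{2,3\}$ exactly for the eight groups below.
\end{enumerate}
\[
\begin{array}{l|r|l|c}
G&k(G)&\text{contributing orbits}&\rz(G)\\ \hline
\SL(5,2)&27&31_6^*&2\\
\Omega^-(10,2)&115&17_2,\ 33_4^*&2\\
\mathrm{He}&33&17_2,\ 21_2&2\\
\PSL(2,13)&9&7_3,\ 13_2&3\\
{}^2F_4(2)'&22&12_2,\ 13_2,\ 16_4^*&3\\
\mathrm{Suz}&43&13_2,\ 15_2,\ 21_2&3\\
\mathrm{Fi}_{23}&98&13_2,\ 26_2,\ 39_2&3\\
\mathrm{B}&184&32_2,\ 34_2,\ 56_2&3
\end{array}
\]
Here $m_l$ is an orbit of $l$ classes of elements of order $m$, starred if they are not real.
\end{proposition}

\begin{proof}
The character tables of all these groups are in \cite{Atlas}. Read off the families of algebraically conjugate classes and apply \eqref{formula}.
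\end{proof}

\section{Some reductions}\label{red}

For odd primes $p$ we have $f(C_p)=p-1$ and $\rz(C_p)=(p-3)/2$. Together with Section 3, this proves Theorems \ref{rank} and \ref{list} for cyclic, alternating and sporadic groups.

Let $G$ be of Lie type with $f(G)\le8$. By Lemma \ref{tori},
\begin{equation}\label{test}
\varphi(m)\le8h\quad\text{for every entry of Table \ref{T1} belonging to $G$.}
\end{equation}
Then $m\le(20h)^{8/7}$ by \eqref{phi}, which leaves a short range of $r$ and $q$. Evaluating $\varphi(m)$ in this range gives the groups in Table \ref{T2}.

Two of them can be discarded. The group $\Omega^+(2r,q)$ has an element with eigenvalues $1,1$ and $\alpha^{\pm q^i}$ for $0\le i<r-1$, where $|\alpha|=121$ if $(r,q)=(6,3)$ and $|\alpha|=127$ if $(r,q)=(8,2)$. These orders are odd, so passing modulo the center changes nothing. Comparing eigenvalues gives $f(\PO^+(12,3))\ge110/10$ and $f(\Omega^+(16,2))\ge126/14$.

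The other groups in the last column are exactly the groups of Lie type in Theorem \ref{list}. For each of them, the largest value of $\varphi(m)/h$ in Table \ref{T1} is the value claimed for $f(G)$. It remains to prove the upper bounds. Those for $\Omega^-(12,2)$, $\Omega^+(10,2)$ and ${}^2G_2(27)$ are in Section 3.

\section{Classical simple groups}

Write $G=H/Z(H)$, where $H$ is $\SL^\epsilon(V)$, $\Sp(V)$ or $\Omega(V)$, and put $n=\dim V$. Let $I$ be $\mathrm{GL}^\epsilon(V)$, $\Sp(V)$ or $\mathrm{O}(V)$, respectively. Let $g=su\in H$. In the symplectic and orthogonal cases put $V_0=\ker(s^2-1)$ and $V_1=V_0^\perp$. Otherwise put $V_0=0$ and $V_1=V$.

The eigenvalues of $s$ on $V_1$ fall into orbits under the power maps in $\Delta$. The \emph{weight} of such an orbit is its size in the linear and unitary cases, and half its size otherwise. An eigenvalue in an orbit of weight $a$ has order dividing $q^a-\epsilon^a$, respectively one of $q^a\pm1$.

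By Wall \cite{Wall}, the class $g^I$ is determined by the Jordan form of $g$ on $V_1$ and the isometry class of $(V_0,g)$. Let $e=|I:HC_I(g)|$ be the number of $H$-classes in $g^I$. For linear and unitary groups, $e$ is the greatest common divisor of $q-\epsilon$ and the Jordan block sizes. For symplectic groups $e=1$. For orthogonal groups $e\le4$, and $e\le2$ if $n$ is odd.

\begin{lemma}\label{upper}
We have $f(\bar g)\le e\nu\psi(|\bar s|)$. Here $\nu=\varphi(|u_0|)$ for even $q$, where $u_0$ is the restriction of $u$ to $V_0$. For odd $q$ we have $\nu=2$ in the symplectic case and $\nu=1$ otherwise.
\end{lemma}

\begin{proof}
The Jordan form on $V_1$ is invariant under $\langle\Delta\rangle\times\cG_p$, and $\cG_{p'}$ fixes the restriction of $g$ to $V_0$. So it suffices to show that a subgroup of index at most $\nu$ in $\cG_p$ fixes the class of this restriction. That is clear for even $q$.

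For odd $q$, the class on each eigenspace of $s$ is determined by the Jordan form and by one quadratic form for each block size $i$, with $i$ even in the symplectic case and odd in the orthogonal case \cite{Wall}. Replacing $u$ by $u^j$ multiplies that form by $j^{i-1}$. This is a square if $i$ is odd or if $j$ is a square modulo $p$.
\end{proof}

\begin{proposition}\label{smallcl}
Theorem \ref{list} holds for classical groups.
\end{proposition}

\begin{proof}
In $\PSL(2,q)$, unipotent elements have $f\le2$. The other elements are real of order dividing $(q\pm1)/d$. This gives the claimed values.

In the remaining groups, $s$ lies in a maximal torus indexed by a partition of $n$ or a signed partition of $r$. So $|\bar s|$ divides an entry $m$ of Table \ref{T1}, or the least common multiple of the numbers $q^a-\epsilon^a$, respectively $q^a\pm1$, belonging to one of the other partitions. We obtain the following list.
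\[
\begin{array}{l|l|l}
G&|\bar s|\text{ divides one of}&\text{values of }\psi\\ \hline
\PSL(3,7)&19,16,6&6,4,2\\
\PSU(3,8)&19,21,9&6,6,6\\
\SL(5,2),\ \SL(6,2)&63,31,15&6,6,2\\
\SU(7,2)&43,63,33,45&6,6,4,2\\
\PSU(5,4),\text{ if }13\nmid|s|&41,51,15&8,8,4\\
\PSU(9,2),\text{ if }43\nmid|s|&57,85,63,495&4,8,6,4\\
\Sp(6,4)&65,63,85,51,15&8,6,8,4,2\\
\PSp(4,7)&25,24&5,2\\
\PSp(6,5),\ \Omega(7,5)&63,62,52,78,24&6,5,3,3,2\\
\PSp(8,3),\ \Omega(9,3)&41,40,52,28&5,2,2,2\\
\PO^+(8,5)&156,126,62,24&6,6,5,2
\end{array}
\]
The entry $62$ in the last row needs a comment. An element of the torus $C_{124}\times C_4$ lies in $\Omega^+(8,5)$ only if its coordinates are both squares or both non-squares. Its $62$nd power is then $\pm1$.

\emph{Linear and unitary groups.} If $e=1$, Lemma \ref{upper} settles the cases covered by the list. If $e>1$, then either $\bar s=1$ and $f(\bar g)\le e\le5$, or $G=\PSU(9,2)$ and all Jordan block sizes are multiples of $3$. In the latter case $|s|$ divides $9$, so $f(\bar g)\le3\psi(9)=6$.

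Suppose that $G=\PSU(5,4)$ and $13$ divides $|s|$. The $5$-part of $g$ is scalar on the $3$-space moved by its $13$-part. After multiplying by a central element, we have $g=(x,y)\in\SU(3,4)\times\SU(2,4)$ with $|x|=13$. Thus $f(\bar g)\le\psi(13)f(A_5)=8$. Similarly, if $G=\PSU(9,2)$ and $43$ divides $|s|$, we may take $g=(x,y)\in\SU(7,2)\times\SU(2,2)$ with $|x|=43$. Then $f(\bar g)\le\psi(43)f(S_3)=6$.

\emph{The group $\Sp(6,4)$.} If $\dim V_0\le2$, then $\nu=1$. Otherwise $\nu\le\varphi(8)=4$, and $|s|$ divides $3$ or $5$, so $\psi(|s|)\le2$. In both cases $f(g)\le8$.

\emph{The last four rows.} Lemma \ref{geom} deals with semisimple elements, so let $u\ne1$. Then no eigenvalue orbit has weight $r$. Outside $\PO^+(8,5)$ it follows that $\psi(|s|)\le2$ for $q=3,7$ and $\psi(|s|)\le3$ for $q=5$. As $e\nu\le2$, we are done in these cases.

Let $G=\PO^+(8,5)$. All weights are at most $2$, since $u\neq1$. If no orbit has weight $2$, then $|s|$ divides $12$ and $f(\bar g)\le4\psi(12)=4$. So fix an orbit of weight $2$. Now $|s|$ divides $24$ or $156$. It is not $156$, for then the eigenvalues would be distinct. Hence $\psi(|s|)\le3$.

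If the Jordan blocks of this orbit have size $1$, then $C_I(g)$ contains a cyclic maximal torus of some $\mathrm{SO}^\pm(4,5)$. Its generator has non-trivial spinor norm, so $e\le2$ and $f(\bar g)\le6$. Otherwise $g$ is $I$-conjugate to an element $x\otimes y$ of $\Sp(4,5)\circ\Sp(2,5)\le H$, with $|x|$ dividing $24$ or $26$ and $y$ unipotent. Then $f(\bar g)\le f(x)f(y)\le3\cdot2$.
\end{proof}

We turn to groups of large rank.

\begin{proposition}\label{long}
Every classical simple group satisfies $f(G)\ll k(G)/r$.
\end{proposition}

\begin{proof}
As $f(G)\le k(G)$, we may assume that $r$ is large. If the image of $\langle\Delta\rangle$ modulo $m$ has order less than $r/2$, then $m\le q^{r/2}+1$. Hence, for all $m$ prime to $p$,
\begin{equation}\label{psibound}
\psi(m)\le2m/r+q^{r/2}+1.
\end{equation}
Also $\prod_{a\ge1}(1+2^{-a})<3$. So a product of distinct expressions $q^a\pm1$ whose exponents sum to at most $b$ is less than $3q^b$.

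In the symplectic and orthogonal cases put $\dim V_1=2b$. Then $|s|<6q^b$ and $e\nu\le8(r-b+1)$. Lemma \ref{upper} and \eqref{psibound} give
\[
f(\bar g)\ll(r-b+1)(q^b/r+q^{r/2})\ll N/r.
\]
Here $d\le4$, so \eqref{k} finishes this case.

Let $G$ be linear or unitary. If $e>1$, every eigenvalue is repeated, so $|s|<3q^{n/2}$ and $f(\bar g)\le3nq^{n/2}$. Suppose that $e=1$. Put $s$ in a maximal torus, and let $b$ be the sum of the different part sizes of its partition. If $b\le n-2$, then $|s|<3q^{n-2}\le5N/d$, because $d\le q+1$. If $b\ge n-1$, the torus of $I$ has order less than $5q^n$, so the corresponding subgroup of $G$ has order less than $10N/d$. In all cases $f(\bar g)\ll N/(dr)+nq^{n/2}$. Since $d\le n$, the first term dominates, and \eqref{k} applies.
\end{proof}

\begin{proposition}\label{short}
In a classical simple group, at most $q^{31(r+1)/32}\exp(O(\sqrt r))$ classes lie in Galois orbits of length at most $r$.
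\end{proposition}

\begin{proof}
Let $f(\bar g)\le r$. Since $|Z(H)|\le n$, the Galois orbit of $g$ in $H$ has at most $n^2$ classes. If $\alpha$ is an eigenvalue of $g$, every generator of $\langle\alpha\rangle$ is an eigenvalue of one of these classes. So $\varphi(|\alpha|)\le n^3$, and $|\alpha|\ll n^4$ by \eqref{phi}. All eigenvalues therefore lie in a fixed set of $O(n^8)$ roots of unity. The number of available eigenvalue orbits of weight $a$ is thus
\[
\ll\min(q^a,n^8)\le q^{15a/16}\sqrt n.
\]

The Jordan form on $V_1$ assigns a partition $\lambda_o$ to each available orbit $o$, of weight $w(o)$ say, with $\sum_o w(o)|\lambda_o|\le r+1$. Let $P(y)=\prod_{i\ge1}(1-y^i)^{-1}$ and $x=q^{-31/32}$. By Rankin's trick, there are at most $x^{-(r+1)}\prod_oP(x^{w(o)})$ such assignments. As $\log P(y)\ll y$ for $0\le y\le2^{-31/32}$, we have
\[
\sum_o\log P(x^{w(o)})\ll\sqrt n\sum_{a\ge1}q^{-a/32}\ll\sqrt n.
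\]

The isometry class of $(V_0,g)$ is given by at most two partitions, with boundedly many further choices for each part size \cite{LS,Wall}. This gives $\exp(O(\sqrt n))$ possibilities. Finally $e\le\max(4,n)$ and $n\le2r+1$.
\end{proof}

\section{Simple groups of Lie type}

We first settle the four remaining exceptional groups.

\begin{proposition}\label{smallex}
We have $f(G_2(5))\le5$, $f(G_2(7))\le7$, $f(F_4(3))\le6$ and $f(E_6(2))\le8$.
\end{proposition}

\begin{proof}
Here $G=\bG^F$. Let $g=su\in G$, put $\bC=C_{\bG}(s)$, and let $A$ and $a$ be as in Lemma \ref{geom}. The exponent of a maximal torus of type $w\in W$ divides the value at $q$ of the minimal polynomial of $w$. From \cite{Ca72} we get the following list.
\[
\begin{array}{l|l|l}
G&|s|\text{ divides one of}&\text{values of }\psi\\ \hline
G_2(5)&31,21,24&5,2,2\\
G_2(7)&43,57,48&7,6,4\\
F_4(3)&73,82,80,104,56&6,5,4,4,2\\
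E_6(2)&73,91,63,93,51,45&8,6,6,6,4,2
\end{array}
\]
So we are done if $a=1$, and may assume that $u\ne1$.

We use the description of semisimple centralizers by proper subsets of the extended Dynkin diagram, and the component groups of unipotent centralizers in \cite{Ca85} and \cite[Chapter 22]{LS}. If $\bC$ is a Levi subgroup of $\mathbf M$, then $A$ embeds in $C_{\mathbf M}(u)/C_{\mathbf M}(u)^\circ$. Indeed, the centralizer of the torus $Z(\bC)^\circ$ in $C_{\mathbf M}(u)^\circ$ is connected.

\emph{The groups $G_2(q)$.} Here $|s|$ divides $q-1$ or $q+1$, and $A\le S_3$. Thus $f(g)\le3\cdot1$ for $q=5$ and $f(g)\le3\cdot2$ for $q=7$.

\emph{The group $F_4(3)$.} The group $\bC$ is a Levi subgroup of a group of type $F_4$, $B_4$, $C_3A_1$, $A_3A_1$ or $A_2A_2$, and $Z(\bC)/Z(\bC)^\circ$ is cyclic of order dividing $4$. The component groups in type $F_4$ embed in $S_4$. Those in the other four groups have order at most $4$, except for a non-abelian group of order $8$ at the Jordan type $(5,3,1)$ of $\mathrm{Spin}_9$. Hence $k(A)\le5$. If $\bC$ has semisimple rank at least $3$, then $|s|$ divides $16$, and $f(g)\le5\psi(16)=5$.

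Otherwise $\bC$ has type $A_1$, $A_1A_1$, $A_2$ or $B_2$, and $|A|\le2$. For $A_1A_1$ this holds because $A$ is an elementary abelian quotient of $Z(\bC)/Z(\bC)^\circ$. The center of $\bC$ is a $3$-dimensional torus, or is $2$-dimensional with at most four components. So $|s|\le64$ and $41\nmid|s|$. By the list, $|s|$ divides $16$, $40$, $52$ or $56$. Then $\psi(|s|)\le2$ and $f(g)\le4$.

\emph{The group $E_6(2)$.} The map $F$ inverts $Z(\bG)\cong C_3$. So $a$ is also the number of $F$-classes in the quotient $\bar A$ of $A$ by the image of $Z(\bG)$. In characteristic $2$, either $\bC$ is a Levi subgroup or it has type $A_2A_2A_2$. For a Levi subgroup with all factors of type $A$ we have $\bar A=1$.

There remain the types $D_4$, $D_5$, $E_6$ and $A_2A_2A_2$, for which $\bar A\le S_3$. In the first three, $s$ lies in a torus of dimension at most $2$ over $\mathbb F_2$. In the last, $|s|=3$. Thus $|s|\in\{1,3,5,7\}$ and $f(g)\le3\cdot2$.
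\end{proof}

Section \ref{red} and Propositions \ref{smallcl} and \ref{smallex} prove Theorem \ref{list}.

\begin{proof}[Proof of Theorem \ref{rank}]
If $\rz(G)\le3$, then $f(G)\le8$ by \eqref{formula}. So it suffices to show that $\rz(G)\ge4$ for the groups of Lie type with $f(G)\le8$ not covered by Proposition \ref{atlas}(ii) or \eqref{quoted}.

In $\Sp(10,2)$ and $\Sp(12,2)$, comparing eigenvalues gives real orbits of lengths at least $3,2,2$ on elements of orders $31,33,17$. These contribute at least $4$.

For $\SL(6,2)$, $\SU(7,2)$, $\PSU(5,4)$ and $\PSU(9,2)$, Lemma \ref{tori} gives two different orbits, of lengths at least $(6,6)$, $(6,6)$, $(8,8)$ and $(4,8)$. In $E_6(2)$, the torus of order $73$ and the Coxeter torus of order $91$ give lengths at least $72/9=8$ and $72/12=6$. Each of these pairs contributes at least $4$.

In every other case $-1\in W$, and Lemma \ref{tori} supplies a real orbit of length at least $5$.
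\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Every entry of Table \ref{T1} has $N/d\ll m\ll N/d$ and $h\ll r$. So Lemma \ref{tori} and \eqref{k} give the lower bound. The upper bound is Proposition \ref{long} for classical groups, and follows from $f(G)\le k(G)$ for exceptional groups.

Let $n$ be an odd prime. Then $2^n-1$ has fewer than $n$ prime divisors, all greater than $2n$. Hence $f(\SL(n,2))\ge\varphi(2^n-1)/n\ge(2^n-1)/(2n)$, so the upper bound is attained.

For large $y$, let $q$ be the least prime congruent to $1$ modulo every prime up to $y$. By Linnik's theorem, $\log q\ll y$. By Mertens' theorem, $\varphi(q^4-1)\ll q^4/\log y\ll q^4/\log\log q$. The order of a semisimple element of $\Omega^+(8,q)$ divides $q^4-1$ or $q^3\pm1$. So Lemma \ref{upper} gives $f(\PO^+(8,q))\ll q^4/\log\log q$, and the lower bound is attained.
\end{proof}

The next two results are the Lie type input for Theorem \ref{growth}.

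\begin{proposition}\label{few}
For simple groups of Lie type, $n_{\mathbb Q}(G)/k(G)\to0$ as $|G|\to\infty$.
\end{proposition}

\begin{proof}
Passing to subsequences, we may assume that $r\to\infty$ or that $r$ is fixed. In the first case, Proposition \ref{short} and $k(G)\ge q^r/(r+1)$ show that there are $o(k(G))$ orbits of length at most $r$. There are at most $k(G)/r$ others.

Now fix $r$ and $M$, and let $g=su\in\bG^F$ with $f(\bar g)\le M$. Conjugate elements of a maximal torus are conjugate under $W$, so $\varphi(|\bar s|)\le|W|f(\bar s)\le|W|M$. Thus $|s|$ is bounded in terms of $r$ and $M$. A torus of dimension $r$ has at most $m^r$ elements of order dividing $m$, so $s$ lies in one of boundedly many classes. The number of unipotent classes of its centralizer is bounded in terms of $r$ \cite{LS}. Hence $n_{\mathbb Q}(G)\le k(G)/M+B$ with $B$ independent of $q$. Let $q\to\infty$, and then $M\to\infty$.
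\end{proof}

\begin{proposition}\label{eight}
If $G$ is simple of Lie type and $\rz(G)\ge4$, then $k(G)<\rz(G)^8$.
\end{proposition}

\begin{proof}
Put $R=\rz(G)$ and suppose that $k(G)\ge R^8$. By \eqref{k}, $N\ge R^8/16\ge64^2$. Take $(m,h)$ from Table \ref{T1}, using the second row for linear and unitary groups. Put $m_0=\min(m,N)$. Let $h'=r$ for classical groups and $h'=h$ otherwise. In the classical cases with $h=2r$ the element is real. So in all cases $R+1\ge\varphi(m)/(2h')$.

We claim that $m_0/h'\ge\frac32\sqrt N$. For exceptional groups the table gives $m_0/h'\ge N/42$, which suffices. For classical groups $m_0\ge(N-1)/d$, so it suffices to have $dr\le\frac{42}{64}\sqrt N$. If $r\le6$, this follows from $d\le r+1$. If $r\ge7$, it follows from $d\le q+1$, noting that $r\ge12$ when $q=2$.

Now \eqref{phi} gives $R+1\ge m_0^{7/8}/(5h')\ge\frac3{10}N^{3/8}>R^3/10$. This is false for $R\ge4$.
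\end{proof}

\section{Alternating groups}

By the work of Frobenius (see \cite[Section 7]{BBM}), $\rz(A_n)$ counts the partitions of $n$ into distinct odd parts such that the number of parts is congruent to $n$ modulo $4$ and their product is not a square. Let $b(n)$ count all partitions of $n$ into distinct odd parts, and let $p(n)$ be the partition function. We use the classical formulas \cite{Ha,HR}
\begin{equation}\label{part}
b(n)\sim\frac{e^{\pi\sqrt{n/6}}}{2\cdot24^{1/4}\,n^{3/4}},\qquad
p(n)\sim\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n},
\end{equation}
and the standard bound $p(n)<e^{\pi\sqrt{2n/3}}$. Also $k(A_n)=\frac12(p(n)+3b(n))<p(n)$ for $n\ge5$ \cite[Corollary 2.7]{FG}.

\begin{proposition}\label{altas}
There is $c>0$ such that $\rz(A_n)=\frac12b(n)\big(1+O(e^{-c\sqrt n/\log n})\big)$.
\end{proposition}

\begin{proof}
Let $n$ be large. Put $t=\pi/\sqrt{24n}$, $\rho=e^{-t}$ and $D=\rho^{-n}\prod_{j\ge0}(1+\rho^{2j+1})$. Comparison with an integral gives
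\[
\log D\le nt+\log2+\int_0^\infty\log(1+e^{-2tv})\,dv=\log2+\pi\sqrt{n/6}.
\]
Thus $D\ll n^{3/4}b(n)$.

We first show that the congruence holds for about half of the partitions. A partition of $n$ into $l$ distinct odd parts contributes $(-1)^{(n-l)/2}$ to the coefficient of $x^n$ in
\[
E(x)=\prod_{j\ge0}\big(1+(-1)^jx^{2j+1}\big).
\]
For $|y|\le1$, the identity $|1+y|^2=(1+|y|)^2-2(|y|-\operatorname{Re}y)$ implies
\[
|1+y|\le(1+|y|)\exp\big(-(|y|-\operatorname{Re}y)/4\big).
\]
Take $x=\rho e^{i\theta}$ and $y_j=(-1)^jx^{2j+1}$. Then $\sum_j|y_j|=1/(2\sinh t)$, while
\[
\sum_j\operatorname{Re}y_j=\operatorname{Re}\frac{x}{1+x^2}
=\frac{\cosh t\cos\theta}{2(\cos^2\theta+\sinh^2t)}\le\frac{\cosh t}{4\sinh t}.
\]
The difference of the two sums is $\gg\sqrt n$, uniformly in $\theta$. By Cauchy's estimate, the coefficient has absolute value at most $De^{-c_1\sqrt n}$ for some $c_1>0$. So $\frac12b(n)+O(De^{-c_1\sqrt n})$ partitions satisfy the congruence.

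We next show that square products are rare. If the parts are distinct and their product is a square, then the non-prime parts determine which primes occur as parts. So there are at most as many such partitions as there are sets of odd non-primes with sum at most $n$. The number of these sets is at most
\[
\rho^{-n}\prod_{a\text{ odd, not prime}}(1+\rho^a)=D\prod_{\ell\text{ odd prime}}(1+\rho^\ell)^{-1}.
\]
For $\ell\le\sqrt n$ we have $\rho^\ell>\frac12$. By Chebyshev's estimate the right side is at most $De^{-c_2\sqrt n/\log n}$ for some $c_2>0$. The proposition follows.
\end{proof}

\begin{proposition}\label{alteight}
If $\rz(A_n)\ge4$, then $k(A_n)<\rz(A_n)^8$.
\end{proposition}

\begin{proof}
We have $p(38)=26015<4^8$ and $p(83)<3\cdot10^7<11^8$. By Aleev's bound from Section 3 we may therefore assume that $n\ge84$. Let $i\ge6$ be the largest integer with $i^2+8i\le n$. As in \cite[Section 7]{BBM}, we use a large prime part to rule out squares.

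Take $X\subseteq\{1,3,\dots,2i-1\}$ with $|X|\equiv n-2\pmod4$, and write $n-\sum_{x\in X}x=2M$. Then $M\ge4i\ge24$, so there is a prime $\ell$ with $M<\ell<3M/2$ \cite{Na}. As $2i<2M-\ell<\ell$, the set $X\cup\{2M-\ell,\ell\}$ is a partition of $n$ into distinct odd parts. It satisfies the congruence, and its product is not a square because its largest part is prime. It also determines $X$. Counting the sets $X$ with fourth roots of unity gives
\[
\rz(A_n)\ge2^{i-2}-2^{i/2-1}\ge2^{i-3}.
\]

Now $n\le i^2+10i+8$. For $i=6$ we use $p(104)<4\cdot10^8<12^8$. For $i=7$ we use $p(127)<10^{10}<26^8$. For $i=8,9$ we use $p(200)<4\cdot10^{12}<56^8$. For $i\ge10$ we have $p(n)<e^{2.57(i+5)}<2^{8(i-3)}$.
\end{proof}

\section{Proof of Theorem \ref{growth}}

Put $c_0=\log2/\log324$, so that $8c_0<1$. If $\rz(G)\ge4$, then $k(G)<\rz(G)^8$. This is Proposition \ref{eight} for groups of Lie type and Proposition \ref{alteight} for alternating groups. It is clear for cyclic groups, and sporadic groups have at most $194$ classes. The same inequality holds if $\rz(G)=3$, since Theorem \ref{rank} then gives $k(G)<p(29)=4565<3^8$. In all these cases $k(G)^{c_0}<\rz(G)$.

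The groups with $\rz(G)=2$ are $C_7$, $\SL(5,2)$, $\mathrm{He}$, $\Omega^-(10,2)$ and $A_{20}$. Their class numbers are $7$, $27$, $33$, $115$ and $\frac12(627+3\cdot7)=324$. This proves (i).

Part (ii) is clear for cyclic groups. For groups of Lie type it follows from \eqref{formula} and Proposition \ref{few}.

The first formula in (iii) follows from Proposition \ref{altas} and \eqref{part}. Since $k(A_n)\sim p(n)/2$, squaring it gives $\rz(A_n)^2\sim k(A_n)/(4\sqrt{2n})$. Finally $\log k(A_n)\sim\pi\sqrt{2n/3}$, which yields the second formula. \qed

\end{document}
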